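\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\Take}{\textsc{Take}}
\newcommand{\Release}{\textsc{Release}}

\title{Short Proofs of Deamortization for Dynamic Spanner\\ and Dynamic Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein, Forster, and Henzinger showed that if every update of a dynamic data structure takes expected time $\alpha$, then every update can be made to take time $O(\alpha\log^2 n)$ with high probability. We give a short proof of this theorem. It applies Markov's inequality once, to a sum in which each job is divided by its age. Rebuilding the data structure is one more job in this sum, so unbounded update sequences need no separate argument.

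We also give short, self-contained proofs of the two applications of the theorem, with better bounds.
\begin{enumerate}
\item A $(2k-1)$-spanner of expected size $O(kn^{1+1/k})$ can be maintained in expected time $O(1)^k\log n$ for every update. This gives update time $O(1)^k\log^3 n$ with high probability and size $O(kn^{1+1/k}\log^2 n)$.
\item A maximal matching can be maintained in expected time $O(\log^2 n)$ for every update. This gives update time $O(\log^4 n)$ with high probability.
\end{enumerate}
All algorithms are Las Vegas and assume an oblivious adversary.
\end{abstract}

\section{Introduction}

The update time of a randomized dynamic algorithm can be bounded in three senses. An \emph{amortized expected} bound controls the expected average over a sequence of updates. A \emph{worst-case expected} bound controls the expectation for each single update. A \emph{high-probability worst-case} bound holds for each single update with probability at least $1-n^{-c}$, where $c$ is any desired constant. In each case the update sequence is fixed before the algorithm draws its random bits.

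The main theorem of Bernstein, Forster, and Henzinger~\cite{BFH21} converts the second kind of bound into the third. They used it to obtain the first polylogarithmic high-probability worst-case bounds for spanners of constant stretch and for maximal matching. In this paper we reprove the conversion and both applications. No lemma on dynamic graph algorithms is taken from earlier work.

\paragraph{Details of the Reduction.}
A data structure stores a set of items. An update inserts or deletes an item, and a query leaves the structure unchanged. As in~\cite{BFH21}, the update time guarantee is understood to hold also for a newly constructed instance, and space is not measured.

\begin{theorem}[{\cite[Theorem 1.1]{BFH21}}]\label{thm:main}
Suppose that algorithm $A$ maintains a data structure on at most $\mathrm{poly}(n)$ items with worst-case expected update time $\alpha\ge1$. Suppose also that an instance holding any given set of $\mathrm{poly}(n)$ items can be constructed in expected polynomial time. Then there is an algorithm $A'$ such that, on every update sequence of any length:
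\begin{enumerate}
\item Each update takes time $O(\alpha\log^2 n)$ with high probability, and the amortized expected update time is $O(\alpha\log n)$.
\item $A'$ keeps $\Theta(\log n)$ copies of the data structure and a pointer to a copy that is certain to be up to date. This copy answers the queries.
\end{enumerate}
\end{theorem}

\paragraph{First Application: Dynamic Spanner Maintenance.}
A $(2k-1)$-spanner of a graph is a subgraph in which the endpoints of every edge of the graph are at distance at most $2k-1$. Amortized algorithms were given by Baswana, Khurana, and Sarkar~\cite{BKS12} and by Forster and Goranci~\cite{FG19}. A recent deterministic algorithm~\cite{CP25} has larger stretch and larger update time. We may assume $2\le k\le\lceil\log_2 n\rceil$, since a larger $k$ can be replaced by $\lceil\log_2 n\rceil$.

\begin{theorem}\label{thm:spanner}
A $(2k-1)$-spanner of a fully dynamic graph can be maintained by a Las Vegas algorithm with
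\begin{enumerate}
\item expected size $O(kn^{1+1/k})$ and worst-case expected update time $O(1)^k\log n$, or
\item size $O(kn^{1+1/k}\log^2 n)$, in expectation and with high probability, and high-probability worst-case update time $O(1)^k\log^3 n$.
\end{enumerate}
\end{theorem}

Theorems 1.3 and 1.4 of~\cite{BFH21} state the same update times, with sizes $O(n^{1+1/k}\log^6 n\log\log n)$ and $O(n^{1+1/k}\log^7 n\log\log n)$.

\paragraph{Second Application: Dynamic Maximal Matching.}
A maximal matching can be maintained in amortized expected time $O(\log n)$~\cite{BGS18} and even $O(1)$~\cite{Sol16}. Deterministically, amortized time $n^{1/2+o(1)}$ is known~\cite{CKS26}.

\begin{theorem}\label{thm:matching}
A maximal matching of a fully dynamic graph can be maintained by a Las Vegas algorithm with
\begin{enumerate}
\item worst-case expected update time $O(\log^2 n)$, or
\item high-probability worst-case update time $O(\log^4 n)$.
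\end{enumerate}
\end{theorem}

Theorems 1.5 and 1.6 of~\cite{BFH21} state the bounds $O(\log^3 n)$ and $O(\log^5 n)$. Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan~\cite{BDH19} later maintained the random greedy matching in worst-case expected time $O(\log^2\Delta\log^2 n)$, where $\Delta$ is the maximum degree.

\paragraph{Discussion of Our Contribution.}
In the reduction, the independent copies with queues, the fallback step, and the idea of periodic rebuilding come from~\cite{BFH21}. That proof first treats sequences of polynomial length, using a dyadic decomposition of the past and a union bound. It then removes the length restriction by a second construction with a four-stage rebuilding schedule. We replace both steps by one deterministic inequality (Lemma~\ref{lem:queue}), proved by the standard busy-period argument for queues.

For spanners, we apply the rule of Baswana and Sen~\cite{BS07} for \emph{weighted} graphs to random weights. Maintaining such a construction level by level with random hooks is due to~\cite{BKS12}. The algorithms of~\cite{BKS12,BFH21} also need an edge filter, with buckets, thresholds, and a weighted Chernoff bound. We show by a swap argument that with random weights no filter is needed.

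For matching, we maintain the same object as~\cite{BDH19} and use their idea of indexing edges by the time at which they are eliminated. It is well known that deleting a vertex changes a greedy matching along one alternating path (see, e.g., \cite{BHH19}). Our contribution is to bound the total work along this path by one induction (Lemma~\ref{lem:potential}). This takes the place of the hierarchy and independence arguments of~\cite{BFH21}, and of the influence and degree bounds of~\cite{BDH19}. The induction is related to analyses of random greedy independent sets in which growth is offset by elimination~\cite{DMM24,DMM26,BBD26}. The last of these papers obtains expected update time $O(\log^3 n)$ for maximal independent set.

Section~\ref{sec:reduction} proves Theorem~\ref{thm:main}. Sections~\ref{sec:spanner} and~\ref{sec:matching} treat the two applications and are independent of each other. Graphs there are simple, have a fixed set of $n$ vertices, and start empty. A \emph{rank} is a uniform random number in $[0,1]$; Remark~\ref{rem:bits} shows that $O(\log n)$ bits suffice.

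\section{From Worst-Case Expected to High-Probability Worst-Case}\label{sec:reduction}

Consider a queue that is initially empty. In round $j$ it receives $X_j\ge0$ steps of work. It then performs at least $r$ steps, unless it becomes empty first.

\begin{lemma}\label{lem:queue}
If $\sum_{j=1}^{a}X_j/(a-j+1)\le r$, then the queue is empty after round $a$.
\end{lemma}

\begin{proof}
Suppose not, and let $s$ be minimal such that the queue is nonempty after each of the rounds $s,\dots,a$. It was empty before round $s$, and it has since performed at least $r(a-s+1)$ steps without finishing. Hence
\[
r<\sum_{j=s}^{a}\frac{X_j}{a-s+1}\le\sum_{j=1}^{a}\frac{X_j}{a-j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the current item set in a persistent balanced search tree~\cite{ST86}. Such a tree copies the search path on each update. An update therefore takes $O(\log n)$ worst-case time, and a pointer to the root is a permanent snapshot of the set. Let $L\ge n$ be a polynomially bounded integer that bounds the expected time to construct an instance from a snapshot. Put
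\[
q=\lceil c\log_2 n\rceil,\qquad r=\lceil 2+2\alpha(1+\ln 2L)\rceil=O(\alpha\log n).
\]
Algorithm $A'$ runs copies $D_1,\dots,D_{2q}$ with independent random bits, each with a first-in-first-out queue of jobs. To \emph{restart} a copy means to abandon its instance and its queue, and to give it the single job of constructing a new instance from the current snapshot with fresh random bits. The $t$-th update is handled as follows.
\begin{enumerate}
\item If $t>1$, restart every $D_i$ with $t-1\equiv iL\pmod{2L}$.
\item Apply the update to the tree and append it to every queue.
\item Run each copy for $r$ steps, or until its queue is empty.
\item If no queue is empty, run $D_1$ until its queue is empty.
\item Point to a copy whose queue is empty.
\end{enumerate}

The copy chosen in Step 5 is up to date, which proves Item 2. Apart from executing jobs, an update takes $O(\log n)$ time. The first $T$ updates create $2qT$ jobs of expected length at most $\alpha$, and at most $qT/L$ jobs of expected length at most $L$. So the amortized expected time is $O(\alpha\log n)$.

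An update takes time $O(qr)=O(\alpha\log^2 n)$ unless all queues are nonempty after Step 3. It remains to bound the probability of this event for a fixed $t$. The \emph{age} of a copy is the number of updates it has received since it was last started, including the current one. Ages never exceed $2L$. If $t\le2L$, the even copies have never been restarted. If $t>2L$, the ages of the even and the odd copies differ by $L$. In both cases there are $q$ copies, determined by $t$, each of which has either no construction job or age greater than $L$.

Take one of these copies and let $a$ be its age. Let $X_j$ be the total length of the jobs that it received in its $j$-th round; a construction job counts towards $X_1$. Then
\[
\EX\left[\sum_{j=1}^{a}\frac{X_j}{a-j+1}\right]\le1+\alpha\sum_{j=1}^{a}\frac1j\le\frac r2,
\]
where the term $1$ bounds the contribution $L/a$ of a construction job. By Markov's inequality and Lemma~\ref{lem:queue}, with probability at least $1/2$ the sum is at most $r$ and so the queue is empty after Step 3. The sum depends only on the copy's own random bits, and not on when its jobs are executed. The $q$ sums are therefore independent, and they all exceed $r$ with probability at most $2^{-q}\le n^{-c}$.
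\end{proof}

\section{Dynamic Spanner with Worst-Case Expected Update Time}\label{sec:spanner}

\subsection{High-Level Overview}

Each vertex scans its edges in random order until it reaches a sampled cluster, which it joins. It keeps one edge to each cluster seen in the scan, and only edges to unseen clusters go on to the next level. Changing the cluster of a vertex costs as much as the number of these remaining edges. But each remaining edge is at least as likely to end the scan as the updated edge is to end it ahead of that edge. This makes the expected cost constant.

\subsection{Static Spanner Construction}

Let $p=n^{-1/k}$, $S_0=V$, and $S_k=\emptyset$. For $1\le i<k$, form $S_i$ by keeping each vertex of $S_{i-1}$ independently with probability $p$. These sets never change.

There are levels $0,\dots,k-1$. The input of level $i$ is a set $E_i$ of edges, each of which carries a \emph{label} from $S_i$ at each endpoint. We take $E_0=E$, with each endpoint labelled by itself. Level $i$ gives its edges independent ranks.

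At a vertex $u$, group the incident edges of $E_i$ into \emph{classes} by the label of their other endpoint. A class is \emph{sampled} if this label is in $S_{i+1}$. The \emph{leader} of a class is its edge of least rank, and classes are ordered by the ranks of their leaders. The \emph{hook} of $u$ is the leader of the first sampled class, if there is one. The classes after the class of the hook, and their edges, are \emph{open} at $u$. All others are \emph{closed} at $u$; in particular, all are closed if $u$ has no hook. The level has two outputs.
\begin{itemize}
\item $H_i$ consists of the leaders of the closed classes at all vertices.
\item $E_{i+1}$ consists of the edges that are open at both endpoints. The \emph{new label} of an endpoint $u$ is the label that defines the class of its hook.
\end{itemize}
Let $H=H_0\cup\dots\cup H_{k-1}$. Note that $E_k=\emptyset$, as the last level has no hooks.

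\begin{lemma}\label{lem:static}
$H$ is always a $(2k-1)$-spanner, and $\EX|H|\le kn^{1+1/k}$.
\end{lemma}

\begin{proof}
Hooks belong to $H$. By induction, each endpoint of an edge in $E_i$ is therefore within distance $i$ of its label in $H$. Every edge $uv$ is closed at some level $i\le k-1$, say at $u$. The leader $uw$ of its class is in $H$, and $v$ and $w$ have the same label. So the distance from $u$ to $v$ in $H$ is at most $1+2i\le2k-1$.

For $i<k-1$, fix $E_i$ and its ranks. A vertex has more than $j$ closed classes only if its first $j$ classes are unsampled, which has probability at most $(1-p)^j$. At level $k-1$, whatever the input, a vertex has at most $|S_{k-1}|$ classes, and $|S_{k-1}|$ is binomial with mean $1/p$. In both cases a vertex contributes at most $1/p$ edges in expectation, and $O(p^{-1}\log n)$ edges with high probability.
\end{proof}

\subsection{Analysis of Induced Updates and Running Time}

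In the dynamic algorithm, each level receives insertions and deletions of labelled edges, and an inserted edge gets a fresh rank. After each such update, level $i$ corrects $H_i$ and sends the changes in $E_{i+1}$ to level $i+1$, deletions first. A change of label is sent as a deletion and an insertion. When all levels have finished, the state is that of the static construction.

The updates received by level $i$ are determined by the adversary, the sets $S_0,\dots,S_i$, and the ranks at lower levels. We condition on all of these. The ranks at level $i$ and the coins that select $S_{i+1}$ from $S_i$ remain independent.

Fix an update of an edge $e$ at level $i$ and an endpoint $u$ of $e$. The \emph{role} of an edge at $u$ is one of the following: closed and a leader, closed and not a leader, or open with a specified new label of $u$. The roles of an edge at its two endpoints determine its contribution to both outputs. Call an edge $f\ne e$ incident to $u$ \emph{affected} at $u$ if, in the state where $e$ is present,
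\begin{enumerate}
\item[(a)] $e$ is a leader at $u$ and $f$ is in its class, or
\item[(b)] $e$ is the hook of $u$ and $f$ is open at $u$.
\end{enumerate}

\begin{lemma}\label{lem:swap}
An unaffected edge $f\ne e$ has the same role at $u$ with and without $e$. The expected number of edges affected at $u$ is at most $2$.
\end{lemma}

\begin{proof}
If $e$ is not a leader, removing it changes no role. If $e$ is a leader but not the hook, removing it delays or removes its own class, while the hook and all other classes keep their roles. If $e$ is the hook, the unaffected edges lie in earlier classes. These precede every sampled class in both states, so they stay closed with the same leaders.

If the class of $e$ has $w$ edges, then $e$ is its leader with probability $1/w$. So (a) contributes less than $1$ in expectation.

Case (b) cannot occur at the last level. At any other level, fix an edge $f$ in a class different from that of $e$. Swap the ranks of $e$ and $f$, and swap the coins of the labels of their two classes. This preserves the probability distribution. Suppose that before the swap $e$ was the hook and $f$ was open. Then $e$ had the least rank in the union of the sampled classes and the class of $f$. After the swap, $f$ has the least rank in this union, its class is sampled, and every sampled class still lies in the union. So $f$ is the hook. Consequently
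\[
\sum_f\PP[\text{$e$ is the hook and $f$ is open}]\le\sum_f\PP[\text{$f$ is the hook}]\le1.\qedhere
\]
\end{proof}

Roles change only at the two endpoints of $e$. The edge $e$ induces at most one update at the next level, and an affected edge induces at most two. Thus an update at level $i$ induces at most $1+2\cdot4=9$ updates in expectation.

To implement a level, keep at each vertex the following balanced search trees: one for each class, ordered by rank; one of all classes, ordered by label; one of all classes, ordered by leader; and one of the sampled classes, ordered by leader. Inserting or deleting an edge, finding the hook, and computing a role each take $O(\log n)$ time. The affected edges can be listed in $O(\log n)$ time each, and we compare their roles before and after the update. By Lemma~\ref{lem:swap}, an update at one level takes expected time $O(\log n)$.

\subsection{Putting Everything Together}

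\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
The bounds above hold for every fixed sequence of updates to a level. By induction, one update of the graph causes at most $9^i$ updates at level $i$ in expectation. The expected time is thus $O(9^k\log n)$, and Lemma~\ref{lem:static} completes Item 1.

Since $9^k=\mathrm{poly}(n)$, inserting edges one at a time constructs an instance in expected polynomial time. Theorem~\ref{thm:main} now gives the time bound of Item 2, together with a pointer to a valid spanner.

To output a single edge set, we take the union of the spanners of all copies, as in~\cite{BFH21}. We intersect it with the current graph, because a lagging copy may hold deleted edges. The result contains the spanner of an up-to-date copy. It is maintained with one counter per vertex pair, at a fixed constant cost per change. A construction job first withdraws the edges of the abandoned instance by scanning all pairs. We choose $L$ larger than the duration of this scan, so the scan ends before the next restart.

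Each copy therefore contributes edges from its current or its previous instance. An instance receives at most $n^2+2L$ updates, so its levels receive polynomially many updates in expectation. Apply the tail bounds from the proof of Lemma~\ref{lem:static} after each of these, and take a union bound. With high probability, every set $H_i$ that arises has $O(n^{1+1/k}\log n)$ edges. In the middle of an update, $H_i$ lies in the union of two such sets. Summing over $k$ levels and $O(\log n)$ copies gives the size bound with high probability. As the size is always at most $n^2$, the bound also holds in expectation.
\end{proof}

\begin{remark}
The explicit factor in~\cite{BFH21} is $14^{k/2}$. Stopping halfway, as in~\cite{BKS12}, lowers ours to $9^{k/2}$. Let $a=\lfloor k/2\rfloor$ and $b=k-1-a\in\{a-1,a\}$. Run only levels $0,\dots,a-1$, and let the edges of $E_a$ also remember their labels in $E_{a-1}$. Group the edges $uv\in E_a$, with $u<v$, by the level-$a$ label of $u$ and the level-$b$ label of $v$. Add one edge of each group to $H$; this takes $O(\log n)$ time per update to $E_a$. Every edge of $E_a$ then has stretch at most $2a+2b+1=2k-1$. There are at most $|S_a||S_b|$ groups. Both factors are binomial with mean at least $\sqrt n$, so the product is $O(n^{1+1/k})$ in expectation and with high probability.
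\end{remark}

\section{Dynamic Maximal Matching with Worst-Case Expected Update Time}\label{sec:matching}

\subsection{The Algorithm}

Each edge $f$ gets a fresh rank $\pi(f)$ when it is inserted. The \emph{greedy run} on a graph $H$ considers each edge $f$ at time $\pi(f)$, and matches it if both endpoints are still free. The result is a maximal matching. Let $\tau_H(v)$ be the rank of the edge that matches $v$, or $\infty$ if there is none.

We maintain these values for the current graph in variables $\tau(v)$. A finite value is always the rank of an edge at $v$, and we store a pointer to that edge. So $\tau$ describes the matching, and a list of the matched edges can be updated along with it.

\medskip\noindent
$\Take(x,s)$:
\begin{quote}
Let $r=\tau(x)$ and set $\tau(x)\gets s$.\\
If $r<\infty$, let $xy$ be the edge of rank $r$ and call $\Release(y)$.
\end{quote}
$\Release(x)$:
\begin{quote}
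Find the edge $xy$ of least rank with $\tau(x)<\pi(xy)<\tau(y)$.\\
If there is none, set $\tau(x)\gets\infty$.\\
Otherwise set $\tau(x)\gets\pi(xy)$ and call $\Take(y,\pi(xy))$.
\end{quote}
$\textsc{Insert}(uv)$:
\begin{quote}
Draw $t=\pi(uv)$. If $\tau(u),\tau(v)>t$, call $\Take(u,t)$ and then $\Take(v,t)$.\\
Add $uv$ to the graph.
\end{quote}
$\textsc{Delete}(uv)$:
\begin{quote}
Remove $uv$ from the graph.\\
If $\tau(u)=\pi(uv)$, call $\Release(v)$ and then $\Release(u)$.
\end{quote}

Each vertex stores its edges in a balanced search tree, where $xw$ has key $\min\{\tau(x),\tau(w)\}$. If $\tau(x)\ge s$, then the edges at $x$ with key at least $s$ are exactly those to neighbors $w$ with $\tau(w)\ge s$. No other key changes when $\tau(x)$ moves between two values that are at least $s$. These edges also include all candidates of $\Release(x)$ when $\tau(x)=s$. Hence, apart from the recursive call, both $\Take(x,s)$ and $\Release(x)$ with $\tau(x)=s$ take time
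\begin{equation}\label{eq:call}
O\bigl((1+|\{w\in N(x):\tau(w)\ge s\}|)\log n\bigr).
\end{equation}

\subsection{Correctness of the Algorithm}

Let $x$ be a vertex of a graph $H$. The greedy runs on $H$ and $H-x$ agree until the first of them matches $x$. If it never does, put $\rest(H,x)=0$. Otherwise, suppose that it matches $xy$ at time $s'$. Let $H'$ be the subgraph induced by the vertices other than $x$ that are free just before time $s'$. All edges of $H'$ have rank greater than $s'$, and
\begin{equation}\label{eq:switch}
\text{the run on $H$ continues on $H'-y$, while the run on $H-x$ continues on $H'$.}
\end{equation}
The runs thus differ in one vertex again, with their parts exchanged. Define recursively
\[
\rest(H,x)=\cost(H',y),\qquad\cost(H,x)=\deg_H(x)+\rest(H,x).
\]

Let $G$ be the graph without the updated edge. All calls of $\Take$ and $\Release$ operate on $G$. We say that $\tau$ \emph{represents} $(H,s)$ if it equals $\tau_H$ on $V(H)$ and is at most $s$ elsewhere.

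\begin{lemma}\label{lem:path}
Let $H$ be an induced subgraph of $G$ whose edges all have rank greater than $s$, and let $x\in V(H)$.
\begin{enumerate}
\item[(a)] If $\tau$ represents $(H,s)$, then after $\Take(x,s)$ it represents $(H-x,s)$, and $\tau(x)=s$.
\item[(b)] If $\tau$ represents $(H-x,s)$ and $\tau(x)=s$, then after $\Release(x)$ it represents $(H,s)$.
\end{enumerate}
Each call leaves $\tau$ unchanged outside $H$ and takes total time $O((1+\cost(H,x))\log n)$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. In (b), the candidates of $\Release(x)$ are the edges $xy$ of $H$ such that $y$ is free at time $\pi(xy)$ in the run on $H-x$. Since the two runs agree until $x$ is matched, $\Release(x)$ finds the edge that matches $x$ in $H$, if there is one. If there is none, the two runs give the same matching, and both (a) and (b) follow.

Otherwise let $y$, $s'$, and $H'$ be as in~\eqref{eq:switch}. In (a), after the assignment $\tau(x)\gets s$, the function $\tau$ represents $(H'-y,s')$ and $\tau(y)=s'$. By induction, $\Release(y)$ installs $\tau_{H'}$ on $H'$ and changes nothing else. By~\eqref{eq:switch}, this gives $\tau_{H-x}$ on $H-x$. In (b), after the assignment $\tau(x)\gets s'$, the function $\tau$ represents $(H',s')$. By induction, $\Take(y,s')$ sets $\tau(y)=s'$, installs $\tau_{H'-y}$ on $H'-y$, and changes nothing else. By~\eqref{eq:switch}, this gives $\tau_H$ on $H$.

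At most two vertices have value exactly $s$, so the set in~\eqref{eq:call} has at most $\deg_H(x)+2$ elements. A recursive call occurs only if $\deg_H(x)\ge1$. Summing over the calls gives the time bound.
\end{proof}

Now consider an update of $e=uv$ with rank $t$. Let $H$ be the subgraph of $G$ induced by the vertices that are free at time $t$ in the run on $G$. All its edges have rank greater than $t$. Let $B$ be the event that $u,v\in V(H)$.

If $B$ fails, the runs on $G$ and $G+e$ give the same matching, and the algorithm makes no calls. If $B$ holds, the runs agree before time $t$. The run on $G$ then continues on $H$, while the run on $G+e$ matches $e$ and continues on $H-u-v$. By Lemma~\ref{lem:path}, \textsc{Insert} passes through the states
\[
(H,t),\qquad(H-u,t),\qquad(H-u-v,t),
\]
ending with $\tau(u)=\tau(v)=t$, and \textsc{Delete} passes through them in reverse. So the algorithm is correct, and its update time is
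\begin{equation}\label{eq:time}
O(\log n)\cdot\Bigl(1+\mathbf 1_B\bigl(\cost(H,u)+\cost(H-u,v)\bigr)\Bigr).
\end{equation}

\subsection{Analysis of the Algorithm}

The path may move from $x$ to a neighbor $y$ of large degree. However, every other edge at $y$ is just as likely to come first as $xy$, and it then lowers the degree of $x$. The following concave function balances these two effects:
\[
\Phi(z)=z\left(3+\ln\frac nz\right),\qquad\Phi(0)=0,\qquad\Phi'(z)=2+\ln\frac nz .
\]

\begin{lemma}\label{lem:potential}
Let $H$ have at most $n$ vertices, let its edges be in uniformly random order, and let $d=\deg_H(x)$. Then $\EX[\rest(H,x)]\le\Phi(d)$. In particular, $\EX[\cost(H,x)]\le(4+\ln n)\,d$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. The case $d=0$ is trivial, so let $d\ge1$. Let $H$ have $m$ edges, and write $d_y=\deg_{H-x}(y)$. Condition on the first edge $f$; the other edges remain in uniformly random order.

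If $f=xy$, then $\rest(H,x)=\cost(H-x,y)$, whose expectation is at most $d_y+\Phi(d_y)$. If $f=yz$ avoids $x$, then $\rest(H,x)=\rest(H-y-z,x)$. Let $j_f$ be the number of endpoints of $f$ that are adjacent to $x$. By induction and concavity, the expectation in this case is at most $\Phi(d-j_f)\le\Phi(d)-j_f\Phi'(d)$.

The sum of $j_f$ over the edges that avoid $x$ is $\sum_{y\in N(x)}d_y$. Adding up all $m$ cases gives
\[
m\,\EX[\rest(H,x)]\le m\,\Phi(d)+\sum_{y\in N(x)}\bigl(d_y+\Phi(d_y)-d_y\Phi'(d)-\Phi(d)\bigr).
\]
No term of the last sum is positive. This is clear if $d_y=0$. For $a=d_y>0$, the inequality $1+\ln z\le z$ yields
\[
a+\Phi(a)-a\Phi'(d)=a\left(2+\ln\frac da\right)\le a\left(1+\ln\frac{3d}a\right)\le3d\le\Phi(d).\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Fix an update of $e=uv$. Since the adversary is oblivious, the ranks in $G+e$ are independent and uniform. Condition on $t=\pi(e)$, on the set of edges of smaller rank, and on their ranks. This determines $H$ and $B$, and leaves the edges of $H$ in uniformly random order. By~\eqref{eq:time} and Lemma~\ref{lem:potential}, the expected update time is
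\[
O(\log n)+O(\log^2 n)\cdot\EX\bigl[\mathbf 1_B(\deg_H(u)+\deg_H(v))\bigr].
\]
Fix an edge $f$ of $G$ at $u$, and swap the ranks of $e$ and $f$. This preserves the distribution. If $B$ held and $f$ was in $H$, then the run before time $t$ is unchanged, so the run on $G+e$ now matches $f$ at time $t$. Therefore
\[
\EX[\mathbf 1_B\deg_H(u)]=\sum_{f}\PP[B\text{ and }f\in E(H)]\le\sum_{f}\PP[\text{$f$ is matched in $G+e$}]\le1.
\]
The same holds for $v$, which proves Item 1. An instance can be constructed by inserting its edges one at a time, so Theorem~\ref{thm:main} gives Item 2.
\end{proof}

\begin{remark}\label{rem:bits}
In both applications we may use ranks of $C\log_2 n$ bits, for a large constant $C$, and break ties by edge names. Correctness and the size bounds hold for any distinct ranks. The time to update the matching, or one level of the spanner, depends only on the order of the at most $n^2$ edges then present. A tie among them has probability at most $n^{4-C}$, and conditioned on no tie their order is uniform. In every case, such an update takes $O(n^2\log n)$ time, and a spanner level induces $O(n)$ updates. Ties thus add $O(1)$ to the expected time and $O(1/n)$ to the constant $9$, which changes none of our bounds.
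\end{remark}

\section{Conclusion}

The reduction of~\cite{BFH21} follows from one weighted sum, and its two applications follow from giving the edges random ranks. Our proof does not lower the overhead $O(\log^2 n)$ of the reduction. An example in~\cite{BFH21} shows that a single queue needs speed $\Omega(\alpha\log n)$ to be empty with probability $1/2$ at a prescribed time. It would be interesting to know whether copies that share one time budget can achieve overhead $O(\log n)$.

\end{document}
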